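# A short proof of the Bass formula and the dimension bound for quasi-injective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheibi proved that a nonzero finitely generated module $M$ of finite quasi-injective dimension over a Noetherian local ring $R$ satisfies $\dim M\le \operatorname{qid}M=\operatorname{depth}R$. We derive the equality and the inequality together from one identity for right exact functors. The proof uses no local cohomology, spectral sequences, duality or derived categories, and it does not assume the classical Bass formula. We also give short proofs of Gheibi's two theorems on Gorenstein rings.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative Noetherian local ring, $d=\operatorname{depth}R$, and a *finite* module is a finitely generated one. Complexes are indexed cohomologically.

A *bounded quasi-injective resolution* of a module $M\neq0$ is a bounded complex $I$ of injective modules with $H^i(I)\cong M^{b_i}$ for integers $b_i\ge0$, not all zero. Call $I$ *normalized* if $H^0(I)\ne0$ and $H^i(I)=0$ for $i>0$. This can always be arranged by a shift. The *quasi-injective dimension* of [G] is then

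$$
\operatorname{qid}M=\inf_I\ \max\{i: I^i\neq0\},
$$

where $I$ runs over the normalized bounded quasi-injective resolutions of $M$. The main theorem of [G] is the following.

**Theorem A (Gheibi).** *If $M$ is a nonzero finite $R$-module with $\operatorname{qid}M<\infty$, then*
$$\dim M\le\operatorname{qid}M=\operatorname{depth}R.$$

### Known proofs

For ordinary injective dimension the theorem is due to Bass [B]. The textbook proof [BH, Theorem 3.1.17] obtains the equality by testing against $R/(\mathbf x)$, where $\mathbf x$ is a maximal regular sequence. It obtains the inequality separately, by localizing and carrying nonvanishing of Ext along a chain of primes (Bass's lemma).

Gheibi's proof has four parts.

1. An induction through the cycles and boundaries of $I$ shows that their higher Ext modules are finite [G, Lemma 3.1].
2. Testing against $R/\mathfrak p$ for each prime $\mathfrak p$ shows that $k$ detects the top Ext. Testing against $R/(\mathbf x)$ then gives the equality [G, Theorem 3.2].
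3. A descending induction, with a second pass through the cycles and boundaries, shows that the local cohomology of $M$ vanishes above $\operatorname{qid}M$ [G, Proposition 3.4(3)].
4. Grothendieck's nonvanishing theorem gives the inequality [G, Theorem 3.7].

One can also deduce Theorem A from Foxby's extension of Bass's theory to complexes (see [CFH]), but the quoted theorems then contain the work. Later papers give related formulas for Ext-finite modules [JM], for dimensions relative to a semidualizing module [DFG], and for width [FL].

### What is new

The contribution here is the proof. A right exact contravariant $R$-linear functor $T$ satisfies

$$T(0:_N\mathfrak a)\cong T(N)/\mathfrak aT(N).$$

The case $\mathfrak a=\mathfrak m$ replaces the prime-by-prime argument in part 2. The case $\mathfrak a=\mathfrak m^r$ replaces all of parts 3 and 4. Indeed, the module that witnesses the equality is a direct sum of copies of $M/\mathbf xM$, and the identity shows that it has finite length. This gives the dimension bound with no further homological argument, so neither Grothendieck's theorem nor Bass's lemma is needed. Working with $\operatorname{Hom}(-,I)$ as a whole also reduces part 1 to a single exact sequence.

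The identity itself is formal, in the spirit of the Eilenberg–Watts theorem. To my knowledge, its use to prove both halves of Theorem A at once is new. The use of a top Ext functor and of the embedding $k\hookrightarrow R/(\mathbf x)$ comes from the classical proof and also appears in [G].

Besides the long exact cohomology sequence and Nakayama's lemma, the proof of Theorem A uses three textbook facts.

* **Maximal regular sequences.** If $\mathbf x$ is a maximal $R$-regular sequence in $\mathfrak m$, then $k$ embeds in $R/(\mathbf x)$.
* **Baer's criterion.** A module $Z$ is injective if $\operatorname{Ext}^1_R(R/\mathfrak a,Z)=0$ for every ideal $\mathfrak a$.
* **Krull's height theorem.** If $M$ is finite, $x_1,\dots,x_d\in\mathfrak m$, and $M/(x_1,\dots,x_d)M$ has finite length, then $\dim M\le d$.

## 2. Proof of Theorem A

A contravariant functor $T$ is *right exact* if it takes every exact sequence $0\to A\to B\to C\to0$ to an exact sequence $T(C)\to T(B)\to T(A)\to0$. In particular, it takes injections to surjections. We write $(0:_N\mathfrak a)=\{u\in N:\mathfrak au=0\}$.

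**Lemma.** *Let $T$ be a nonzero, right exact, contravariant $R$-linear functor from finite modules to finite modules. Then $T(k)\neq0$, and every $T(N)$ has finite length.*

*Proof.* For an ideal $\mathfrak a=(a_1,\dots,a_e)$, apply $T$ to the exact sequence

$$0\to(0:_N\mathfrak a)\to N\xrightarrow{\ u\mapsto(a_1u,\dots,a_eu)\ }N^e.$$

Factoring the last map through its image shows that $T(N)^e\to T(N)\to T(0:_N\mathfrak a)\to0$ is exact. The first map here is $(t_j)\mapsto\sum a_jt_j$. Therefore

$$T(N)\to T(0:_N\mathfrak a)\ \text{ is surjective with kernel }\ \mathfrak aT(N).\tag{1}$$

Choose $N$ with $T(N)\ne0$. By (1) and Nakayama's lemma, $T(0:_N\mathfrak m)\neq0$. Since $(0:_N\mathfrak m)$ is a finite direct sum of copies of $k$, we get $T(k)\ne0$.

Any finite $N$ is Noetherian, so $(0:_N\mathfrak m^r)=(0:_N\mathfrak m^{r+1})$ for some $r$. Then (1) gives $\mathfrak m^rT(N)=\mathfrak m^{r+1}T(N)$. By Nakayama's lemma $\mathfrak m^rT(N)=0$, so $T(N)$ has finite length. ∎

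*Proof of Theorem A.* Let $I$ be any normalized bounded quasi-injective resolution of $M$, and put $H=H^0(I)\cong M^{b}$, where $b\ge1$. For finite modules $N$ set

$$T^i(N)=H^i(\operatorname{Hom}_R(N,I)).$$

Since the terms of $I$ are injective, each short exact sequence of finite modules gives a long exact sequence of the $T^i$.

**Step 1: every $T^i(N)$ is finite.** We induct on $i$, starting from $T^i=0$ for $i\ll0$. An exact sequence $0\to N'\to R^s\to N\to0$ gives an exact sequence $T^{i-1}(N')\to T^i(N)\to H^i(I)^s$, whose outer terms are finite.

**Step 2: the test module.** Let $\mathbf x=x_1,\dots,x_d$ be a maximal $R$-regular sequence in $\mathfrak m$, and put $R_j=R/(x_1,\dots,x_j)$. Then

$$T^j(R_j)\cong H/(x_1,\dots,x_j)H\qquad\text{and}\qquad T^i(R_j)=0\ \text{ for }i>j.\tag{2}$$

For $j=0$ this holds because $I$ is normalized. For the inductive step, the sequence $0\to R_{j-1}\xrightarrow{x_j}R_{j-1}\to R_j\to0$ gives, for each $i\ge j$, an exact sequence

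$$T^{i-1}(R_{j-1})\xrightarrow{x_j}T^{i-1}(R_{j-1})\to T^i(R_j)\to T^i(R_{j-1})=0.$$

This proves (2). In particular, $T^d(R_d)\cong(M/\mathbf xM)^b$, which is nonzero by Nakayama's lemma. Hence $I^d\ne0$. As $I$ was arbitrary, $\operatorname{qid}M\ge d$.

**Step 3: the top functor.** Since $I$ is bounded, there is a largest $n$ for which the functor $T^n$ is nonzero, and $n\ge d$ by Step 2. As $T^{n+1}=0$, the functor $T^n$ is right exact. By Step 1 the Lemma applies to it.

The embedding $k\hookrightarrow R_d$ gives a surjection $T^n(R_d)\to T^n(k)\ne0$, so (2) forces $n=d$. The Lemma now also says that $T^d(R_d)\cong(M/\mathbf xM)^b$ has finite length. Hence $\dim M\le d$.

**Step 4: truncation.** Put $Z=\ker(I^d\to I^{d+1})$. Since $H^i(I)=0$ for $i>d$, the complex $I^d\to I^{d+1}\to\cdots$ is an injective resolution of $Z$. Thus

$$\operatorname{Ext}^1_R(R/\mathfrak a,Z)=T^{d+1}(R/\mathfrak a)=0$$

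for every ideal $\mathfrak a$, and $Z$ is injective. The complex $\cdots\to I^{d-2}\to I^{d-1}\to Z\to0$ has the same cohomology as $I$, so it is a normalized bounded quasi-injective resolution of $M$. Hence $\operatorname{qid}M\le d$. ∎

**Remark 1.** If $I$ is an ordinary bounded injective resolution, then so is its truncation in Step 4. The argument therefore also proves Bass's theorem: $\dim M\le\operatorname{id}M=d$ for every nonzero finite module $M$ of finite injective dimension.

**Remark 2.** The argument gives an explicit form of the dimension bound. For every maximal $R$-regular sequence $\mathbf x$, the last paragraph of the proof of the Lemma, with $N=R/(\mathbf x)$, shows that

$$(\mathbf x):\mathfrak m^r=(\mathbf x):\mathfrak m^{r+1}\quad\Longrightarrow\quad\mathfrak m^rM\subseteq\mathbf xM.$$

Thus one exponent $r$ works for all finite modules $M$ of finite quasi-injective dimension. For example, over $k[[u,v]]/(u^2,uv)$ we have $d=0$ and may take $r=1$, so every such module is killed by $\mathfrak m$.

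## 3. The two theorems on Gorenstein rings

The introduction of [G] states two further theorems, which are not needed for Theorem A. Their proofs in [G] use results of Avramov and Veliche (Theorem B), and canonical duality and Auslander–Buchweitz approximation (Theorem C). The direct proofs below avoid these tools. They adapt standard arguments for complexes going back to Foxby [F] (see also [CFH]), and I claim no novelty for the underlying facts about complexes.

Recall that $R$ is Gorenstein if $\operatorname{id}R<\infty$. This is equivalent to $\operatorname{Ext}^i_R(k,R)=0$ for $i\gg0$ [BH, Proposition 3.1.14].

**Theorem B (Gheibi).** *If a nonzero finite module $M$ has $\operatorname{pd}M<\infty$ and $\operatorname{qid}M<\infty$, then $R$ is Gorenstein.*

*Proof.* Take $I$ and $H\cong M^b$ as in Section 2. Let $F$ be the minimal free resolution of $H$, with augmentation $\varepsilon\colon F^0\to H$. The complex $F$ is bounded and $F^0\neq0$. The map $\varepsilon$ lifts to $\ker(I^0\to I^1)$, which has the bounded injective resolution $I^0\to I^1\to\cdots$. Hence $\operatorname{Ext}^i_R(k,\varepsilon)=0$ for $i\gg0$. It suffices to show that these maps are also injective, for then $\operatorname{Ext}^i_R(k,F^0)=0$ for $i\gg0$.

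Let $J$ be an injective resolution of $R$. Then $F\otimes J$ is a left-bounded complex of injectives whose only cohomology is $H$, in degree $0$. It is therefore the direct sum of an injective resolution of $H$ and a contractible complex. The inclusion $F^0\otimes J\subseteq F\otimes J$ induces $\varepsilon$ on $H^0$, so the inclusion

$$\operatorname{Hom}_R(k,F^0\otimes J)\subseteq\operatorname{Hom}_R(k,F\otimes J)$$

induces $\operatorname{Ext}^i_R(k,\varepsilon)$ on cohomology. The differential of $F$ has entries in $\mathfrak m$, so it contributes zero to the differential of $\operatorname{Hom}_R(k,F\otimes J)$. The displayed inclusion therefore splits as a map of complexes, and is injective on cohomology. ∎

A nonzero module $M$ has finite *quasi-projective dimension*, written $\operatorname{qpd}M<\infty$, if some bounded complex $P$ of projective modules has $H^i(P)\cong M^{a_i}$ for integers $a_i\ge0$, not all zero [GJT]. Both quasi-dimensions of the zero module are $-\infty$ by convention.

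**Theorem C (Gheibi).** *If $R$ is Gorenstein and $M$ is finite, then $\operatorname{qpd}M<\infty$ if and only if $\operatorname{qid}M<\infty$.*

*Proof.* Assume $M\neq0$. Since $R$ is Noetherian and $\operatorname{id}R<\infty$, every projective module has finite injective dimension. In a bounded exact complex, if all terms but one have finite injective dimension, then so does the remaining term. Applying this to a mapping cone gives:

$(*)$ Let $X\to Y$ be a quasi-isomorphism of bounded complexes. If all but one of the terms of $X$ and $Y$ are projective or injective, then the remaining term has finite injective dimension.

Suppose that $P$ witnesses $\operatorname{qpd}M<\infty$. Choose a quasi-isomorphism $P\to J$ with $J$ a left-bounded complex of injectives. For $n\gg0$ it induces a quasi-isomorphism from $P$ to

$$\cdots\to J^{n-1}\to Z\to0,\qquad Z=\ker(J^n\to J^{n+1}).$$

By $(*)$, the module $Z$ has a bounded injective resolution. Splicing it in place of $Z$ gives a bounded complex of injectives with the same cohomology as $P$. Hence $\operatorname{qid}M<\infty$.

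Conversely, let $I$ be a bounded quasi-injective resolution of $M$. Its cohomology is finite, so there is a quasi-isomorphism $P\to I$ with $P$ a right-bounded complex of finite free modules. For $n\ll0$ it induces a quasi-isomorphism to $I$ from

$$0\to C\to P^{n+1}\to\cdots,\qquad C=\operatorname{coker}(P^{n-1}\to P^n).$$

By $(*)$, we have $\operatorname{id}C<\infty$. Put $C_0=C$, and choose exact sequences $0\to C_{j+1}\to L_j\to C_j\to0$ with $L_j$ finite free. Each $C_j$ has finite injective dimension, so $\operatorname{id}C_j\le d$ by Remark 1. Thus

$$\operatorname{Ext}^1_R(C_d,C_{d+1})\cong\operatorname{Ext}^{d+1}_R(C,C_{d+1})=0.$$

It follows that $C_d$ is a direct summand of $L_d$, so $C$ has a bounded projective resolution. Splicing it in place of $C$ gives a bounded complex of projectives with the same cohomology as $I$. Hence $\operatorname{qpd}M<\infty$. ∎
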